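# The Hofmann–Seal reflection theorem for lax extensions: a short proof and a correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hofmann and Seal state that the monads under the $V$-powerset monad form a full reflective subcategory of the category of associative lax extensions to $V$-relations. We give a short, direct proof of this reflection for every quantale $V$. It rests on one commutation rule, for which the discrete presheaf monad is universal. The printed statement needs a correction, because Kleisli extensions need not be associative, even for $V=2$. We correct it by enlarging the category of extensions, keeping all the original objects, morphisms and constructions.

## 1. Introduction

### Previous results

Lax extensions of monads originate with Barr [1]. Their quantale-valued form is due to Clementino, Hofmann and Tholen [5, 6], and the Kleisli extension is due to Seal [11]; see also the book [8]. Let $P$ be the $V$-powerset monad. The main result of Hofmann and Seal [7, Theorem 4.2.6] reads:

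> The Kleisli extension defines a full embedding $G:(P\downarrow\mathsf{Mnd})\to V\text{-}\mathsf{LaxExt}$ into the category of associative lax extensions, and the discrete presheaf monad defines a left adjoint $F$ of $G$.

The only argument I know of is theirs. It quotes the associativity of Kleisli convolution from [8], factors the Kleisli extension through $V$-categories and modules, and proves a neighbourhood–convergence isomorphism and a Yoneda lemma. Separate calculations then show that morphisms compose, that $F$ and $G$ act on morphisms, that the unit is a morphism, and that both triangle identities hold.

### What is new

**A shorter proof.** We reduce the definition of a morphism of extensions to one commutation rule, (C) below, and prove a universal property for that rule. Composition of morphisms, fullness, functoriality of $F$ and the adjunction then follow in a few lines. We need no enriched category theory, no Yoneda lemma and no check of triangle identities. Besides the definition of a monad, we use only the standard description of $P$-algebras as $V$-modules.

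**A correction.** The quoted statement is false as printed, because $G$ does not land in $V\text{-}\mathsf{LaxExt}$. For general $V$, shrinking the domain of $G$ cannot repair this (Section 5). We therefore relax one associativity equation to the requirement that the identity be a morphism in the sense of [7]. The resulting category contains $V\text{-}\mathsf{LaxExt}$ as a full subcategory. We thus obtain the fullness and the adjunction bijection claimed in [7] for all the objects considered there, with no added hypothesis.

**The whole comma category.** In [7], $G$ is constructed only for power-enriched monads. We prove the reflection for all monads under $P$, and show that power-enrichment corresponds exactly to monotonicity of the extension.

The constructions of $F$, $G$ and the unit are those of [7]. The method is modelled on Beck's composite monads [2], the weak wreath products of Caenepeel–De Groot [4] and Street [12], and their description by factorization in [3]. For lax extensions viewed as distributive laws, see [13]. No result of these papers is used.

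## 2. Definitions and statement

Fix a unital quantale $(V,\otimes,k)$, not necessarily commutative. As in [7], we ignore the size of categories of monads.

### Monads

All monads are on $\mathsf{Set}$. We write $e$ and $m$ for the unit and multiplication of any monad, and usually omit subscripts. For $g:Y\to TZ$ and $f:X\to TY$, put
$$g^\dagger=m\,Tg,\qquad g\bullet f=g^\dagger f .$$
In particular $1^\dagger=m$. Juxtaposition binds more tightly than $\bullet$.

We use the Kleisli-triple form of the definitions [9]. A monad is given by sets $TX$, functions $e_X$ and an operation $\dagger$ satisfying
$$e^\dagger=1,\qquad g^\dagger e=g,\qquad (g^\dagger f)^\dagger=g^\dagger f^\dagger .$$
A family $\alpha_X:SX\to TX$ is a monad morphism if and only if $\alpha e=e$ and $\alpha(g\bullet f)=\alpha g\bullet\alpha f$. In that case $\alpha m=\alpha\bullet\alpha$.

### Relations

Let $PX=V^X$. The unit of $P$ sends $x$ to $\delta_x$, which has value $k$ at $x$ and $\bot$ elsewhere. A *relation* $r:X\rightsquigarrow Y$ is a Kleisli arrow $X\to PY$. Relations are ordered pointwise, and their composition is written by juxtaposition:
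$$(rs)(x)(z)=\bigvee_y r(y)(z)\otimes s(x)(y).$$

A function $f$ is regarded as the relation $x\mapsto\delta_{f(x)}$. This respects composition, and $(rf)(x)=r(f(x))$. Elements of $PY$ are relations from a one-point set to $Y$. The letters $a,b,r,s$ denote relations, and $f,g$ denote functions. We write $\gamma\circ r$ when a function $\gamma$ is applied to the values $r(x)\in PY$.

This category is $V\text{-}\mathsf{Rel}^{\mathrm{op}}$. To translate a relational formula of [7], reverse the composites of relations and replace each $f^\circ$ by $f$.

### Extensions

An *extension* $\hat S$ of a monad $S$ assigns to each $r:X\rightsquigarrow Y$ a relation $\hat Sr:SX\rightsquigarrow SY$. Writing $h=\hat S1$, we require
$$\hat S(rs)=\hat Sr\,\hat Ss,\qquad \hat S(rf)=\hat Sr\,Sf, \tag{E1}$$
$$h\,m\,\hat S\hat Sr=\hat Sr\,m, \tag{E2}$$
$$1\le h,\qquad e\,r\le \hat Sr\,e. \tag{E3}$$
By (E1), $h\,\hat Sr=\hat Sr=\hat Sr\,h$.

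An extension is *monotone* if $r\le s$ implies $\hat Sr\le\hat Ss$. It is *strict* if $m\,\hat S\hat Sr=\hat Sr\,m$ for all $r$.

Given (E1), strictness implies (E2), and $1\le h$ is equivalent to $Sf\le\hat Sf$ for all $f$. Hence **the associative lax extensions of [7, §2.1] are exactly the strict monotone extensions**. Every monotone extension is a lax extension in the sense of [7], since (E2) and $1\le h$ give $m\,\hat S\hat Sr\le\hat Sr\,m$.

Exactly as in [7, §4.1], a *morphism* $(S,\hat S)\to(T,\hat T)$ is a monad morphism $\alpha:S\to T$ such that
$$\hat Tr\,(h\,m\,T\alpha)=(h\,m\,T\alpha)\,\hat T\hat Sr\quad\text{for all }r. \tag{M}$$
For $\alpha=1$ this is (E2). So (E2) is the weakest replacement for strictness under which identities are morphisms.

### Monads under $P$

For a monad morphism $\tau:P\to T$ and $r:X\rightsquigarrow Y$, put $r_\tau=\tau_Y\circ r:X\to TY$. These functions determine $\tau$, and
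$$(rs)_\tau=r_\tau\bullet s_\tau,\qquad (rf)_\tau=r_\tau f,\qquad 1_\tau=e. \tag{1}$$

We use the following standard fact [10]. The $P$-algebras are the *$V$-modules*: complete lattices $(L,\sqsubseteq)$ with a right $V$-action preserving joins in each variable. The structure map is $\sup\phi=\bigvee_x x\,\phi(x)$, and the homomorphisms are the maps preserving joins and the action.

In a module, put $[x,z]=\bigvee\{v\in V: xv\sqsubseteq z\}$, and define ${\downarrow}:L\rightsquigarrow L$ by $({\downarrow}z)(x)=[x,z]$. Directly from the definitions,
$$\sup\phi\sqsubseteq z\iff\phi\le{\downarrow}z,\qquad\qquad \sup{\downarrow}z=z. \tag{2}$$

Given $(T,\tau)$, each $TY$ is a $P$-algebra with $\sup=m\,\tau_{TY}$. The *Kleisli extension* is
$$\check Tr={\downarrow}\,r_\tau^\dagger .$$
The pair $(T,\tau)$ is *power-enriched* if $f\sqsubseteq g$ implies $f^\dagger\sqsubseteq g^\dagger$ for all $f,g:X\to TY$. Both definitions are those of [7, §§3.3–3.4].

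**Theorem.** *Let $V$ be any quantale.*

1. *Monads with an extension, and their morphisms, form a category $\mathsf{Ext}$. The assignments $G(T,\tau)=(T,\check T)$ and $G\gamma=\gamma$ define a full embedding $G:(P\downarrow\mathsf{Mnd})\to\mathsf{Ext}$.*
2. *$G$ has a left adjoint $F$. On the full subcategory $V\text{-}\mathsf{LaxExt}$, it is the discrete presheaf functor of [7], and the unit is the Yoneda morphism.*
3. *$G(T,\tau)$ is monotone if and only if $(T,\tau)$ is power-enriched, and $F$ sends monotone extensions to power-enriched monads. Thus the power-enriched monads form a full reflective subcategory of the monotone extensions.*

## 3. Proof

### Step 1. Four identities

Fix an extension $(S,\hat S)$. For $a:X\rightsquigarrow SY$, put
$$a^*=h\,m\,\hat Sa:\ SX\rightsquigarrow SY .$$
Note that $h\,a^*=a^*=a^*h$.

**Lemma 1.**

- (a) $(ar)^*=a^*\,\hat Sr$ and $(af)^*=a^*\,Sf$.
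- (b) $(\hat Sr\,a)^*=\hat Sr\,a^*$. In particular $(ha)^*=a^*$.
- (c) $g^*=h\,g^\dagger$ for $g:X\to SY$. In particular $e^*=h$ and $1^*=hm$.
- (d) $(b^*a)^*=b^*a^*$.

*Proof.* Part (a) follows from (E1). For (b), use (E1) and (E2):
$$(\hat Sr\,a)^*=h\,m\,\hat S\hat Sr\,\hat Sa=\hat Sr\,m\,\hat Sa=\hat Sr\,a^*.$$
For (c), use (b) and then (E2) with $r=1$:
$$g^*=(hg)^*=h\,m\,\hat Sh\,Sg=h\,m\,Sg.$$
For (d), note that $hm=hmh$, because $hm=1^*$. By (a)–(c), the law $m\,Sm=m\,m$, and (E2),
$$(b^*)^*=(m\,\hat Sb)^*=h\,m\,Sm\,\hat S\hat Sb=hm\,hm\,\hat S\hat Sb=hm\,\hat Sb\,m=b^*m .$$
Hence $(b^*a)^*=b^*m\,\hat Sa=b^*hm\,\hat Sa=b^*a^*$. ∎

Apply the lemma to an extension $\hat T$. By (c), the bracketed relation in (M) is $\alpha^*$. By (a) and (b), condition (M) is therefore
$$(\hat Tr\,\alpha)^*=(\alpha\,\hat Sr)^*\quad\text{for all }r. \tag{M′}$$

### Step 2. The presheaf monad

For $a:X\rightsquigarrow SY$, put $\bar a=a^*e$. Lemma 1 gives
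$$(\bar a)^*=a^*,\qquad \overline{b^*a}=b^*\bar a,\qquad \overline{af}=\bar a f,\qquad \bar g=hg. \tag{3}$$
Call $a$ *unitary* if $\bar a=a$. Every $\bar a$ is unitary. If $a$ is unitary, then $a$ is determined by $a^*$, it satisfies $ha=a$, and every $b^*a$ is unitary.

Let $\Pi Y\subseteq PSY$ be the set of unitary elements. The third identity in (3) shows that $\bar a$ is computed pointwise. So the functions $X\to\Pi Y$ are exactly the unitary relations $X\rightsquigarrow SY$.

Give $\Pi$ the unit $\bar e=he$, and extend $b:X\to\Pi Y$ to the function $\Pi X\to\Pi Y$, $\phi\mapsto b^*\phi$. Thus $b\bullet a=b^*a$. The three monad laws hold:
$$(he)^*\phi=h\phi=\phi,\qquad b^*he=\bar b=b,\qquad (b^*a)^*\phi=b^*a^*\phi .$$

Define $\pi:P\to\Pi$ and $y:S\to\Pi$ by the pointwise formulas
$$r_\pi=\overline{er}=\hat Sr\,e,\qquad yg=\bar g=hg .$$
Then $(r_\pi)^*=\hat Sr$ and $(yg)^*=g^*$. Both $\pi$ and $y$ are monad morphisms, since $1_\pi=he=ye$ and
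$$r_\pi\bullet s_\pi=\hat Sr\,\hat Ss\,e=(rs)_\pi,\qquad yg\bullet yf=g^*hf=hg^\dagger f=y(g\bullet f).$$
The mixed composites are
$$r_\pi\bullet yg=\hat Sr\,g,\qquad yg\bullet r_\pi=g^*\,\hat Sr\,e=\overline{gr}. \tag{4}$$
Put $F(S,\hat S)=(\Pi,\pi)$.

### Step 3. The universal property

Let $(S,\hat S)$ be an extension and $(T,\tau)$ a monad under $P$. Call a monad morphism $\alpha:S\to T$ *compatible* if
$$r_\tau\bullet\alpha_X=\alpha_Y\bullet(\hat Sr)_\tau\quad\text{for all }r:X\rightsquigarrow Y. \tag{C}$$
If $\alpha$ is compatible and $\gamma:(T,\tau)\to(T',\tau')$ is a morphism under $P$, then $\gamma\alpha$ is compatible: apply $\gamma$ to (C).

**Lemma 2.** *A monad morphism $\alpha:S\to T$ is a morphism $(S,\hat S)\to(T,\hat T)$ if and only if $y\alpha:S\to F(T,\hat T)$ is compatible. In particular, $y$ is compatible.*

*Proof.* By (4), the two sides of (C) for $y\alpha$ are the unitary relations $\hat Tr\,\alpha$ and $\overline{\alpha\,\hat Sr}$. They are equal if and only if their stars are equal, which is (M′). For the last claim, take $\alpha=1$. ∎

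**Proposition 3.** *Every compatible $\alpha:S\to T$ factors as $\alpha=\gamma y$ for a unique morphism $\gamma:(\Pi,\pi)\to(T,\tau)$ under $P$.*

*Proof.* For any $a:X\rightsquigarrow SY$, put $\langle a\rangle=\alpha\bullet a_\tau$. By (4) with $g=1$, every unitary $a$ equals $y\bullet a_\pi$. So $\gamma$ must satisfy $\gamma\circ a=\langle a\rangle$. In other words, $\gamma_Y$ must be the restriction of $\alpha_Y^\dagger\,\tau_{SY}$ to $\Pi Y$.

Define $\gamma$ in this way. By (1) and (C),
$$\langle ar\rangle=\langle a\rangle\bullet r_\tau,\qquad \langle af\rangle=\langle a\rangle f,\qquad \langle\hat Sr\rangle=r_\tau\bullet\alpha. \tag{5}$$
Hence $\langle h\rangle=\alpha$ and $\langle\hat Sr\,e\rangle=r_\tau$. These equations say that $\gamma y=\alpha$ and $\gamma\pi=\tau$. In particular, $\gamma$ preserves units. Finally,
$$\langle b^*\rangle=\langle hm\,\hat Sb\rangle=\alpha m\bullet(\hat Sb)_\tau=\alpha\bullet\alpha\bullet(\hat Sb)_\tau=\alpha\bullet b_\tau\bullet\alpha .$$
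Therefore $\langle b^*a\rangle=\alpha\bullet b_\tau\bullet\alpha\bullet a_\tau=\langle b\rangle\bullet\langle a\rangle$, and $\gamma$ is a monad morphism. ∎

### Step 4. The Kleisli extension

**Lemma 4.** *For every $(T,\tau)$ under $P$, the assignment $\check T$ is an extension. A monad morphism $\alpha:S\to T$ is a morphism $(S,\hat S)\to(T,\check T)$ if and only if it is compatible.*

*Proof.* Here $h=\check T1={\downarrow}$. For $a:X\rightsquigarrow TY$, define the function
$$|a|=\sup\circ\,a=1\bullet a_\tau:\ X\to TY.$$
By (1), $|g|=g$ and $|ar|=|a|\bullet r_\tau$. By (2), $|h|=1$ and $a\le h|a|$. Since $g^\dagger=g\bullet1$, it follows that
$$|ha|=|a|,\qquad |g^\dagger a|=g^\dagger|a| .$$
Applying $a\le h|a|$ to $a=1$, to $a=er$ and to $a=hg^\dagger h$ gives
$$1\le h,\qquad er\le h\,r_\tau=\check Tr\,e,\qquad hg^\dagger h\le hg^\dagger .$$
The first two inequalities are (E3). The first and third give $hg^\dagger h=hg^\dagger$. This yields (E1):
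$$\check Tr\,\check Ts=h\,r_\tau^\dagger s_\tau^\dagger=\check T(rs),\qquad \check T(rf)=h\,(r_\tau f)^\dagger=\check Tr\,Tf .$$
It also yields
$$a^*=h\,1^\dagger h\,a_\tau^\dagger=h\,|a|^\dagger,\qquad\text{and so}\qquad |a^*|=|a|^\dagger. \tag{6}$$
In particular, $(\check Tr)^*=h\,(r_\tau^\dagger)^\dagger=h\,r_\tau^\dagger\,m=\check Tr\,m$, which is (E2).

By (6), $a^*=b^*$ if and only if $|a|=|b|$. Since $|\check Tr\,\alpha|=r_\tau\bullet\alpha$ and $|\alpha\,\hat Sr|=\alpha\bullet(\hat Sr)_\tau$, condition (M′) is equivalent to (C). ∎

### Step 5. Conclusion

**$\mathsf{Ext}$ is a category.** Identities are morphisms by (E2). Let $\beta:(R,\hat R)\to(S,\hat S)$ and $\alpha:(S,\hat S)\to(T,\hat T)$ be morphisms. By Lemma 2 and Proposition 3, $y\alpha=\gamma y$ for some $\gamma$ under $P$. So $y\alpha\beta=\gamma(y\beta)$ is compatible, and $\alpha\beta$ is a morphism by Lemma 2.

**$G$ is a full embedding.** Let $(S,\sigma)$ and $(T,\tau)$ be monads under $P$, and give $S$ its Kleisli extension. By Lemma 4, we must show that a monad morphism $\alpha:S\to T$ is compatible if and only if $\alpha\sigma=\tau$.

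The identity of $S$ is compatible by Lemma 4. If $\alpha\sigma=\tau$, then $\alpha=\alpha\,1_S$ is therefore compatible. Conversely, if $\alpha$ is compatible, then (5) gives
$$r_\tau=\langle\check Sr\,e\rangle=\langle h\,r_\sigma\rangle=\alpha\,r_\sigma$$
for all $r$, so $\tau=\alpha\sigma$. Thus $G$ is a full and faithful functor. The case $\alpha=1$ shows that it is injective on objects.

**$F$ is left adjoint to $G$.** By Lemmas 2 and 4, $y$ is a morphism $(S,\hat S)\to GF(S,\hat S)$. By Lemma 4 and Proposition 3, every morphism $(S,\hat S)\to G(T,\tau)$ equals $(G\gamma)\,y$ for a unique $\gamma$. So $y$ is a universal arrow, and $F$ extends uniquely to a left adjoint of $G$ with unit $y$.

**Monotonicity.** Suppose that $(T,\tau)$ is power-enriched and $r\le s$. Then $r_\tau\sqsubseteq s_\tau$, because $\tau_Y$ is a homomorphism of $P$-algebras. Hence $r_\tau^\dagger\sqsubseteq s_\tau^\dagger$ and $\check Tr\le\check Ts$. Conversely, suppose that $\check T$ is monotone and $f\sqsubseteq g$. Then $hf\le hg$, so $(hf)^*\le(hg)^*$, and (6) gives $f^\dagger\sqsubseteq g^\dagger$.

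It remains to identify the module order on $\Pi Y$. Let $i:\Pi Y\rightsquigarrow SY$ be the unitary relation given by the identity function of $\Pi Y$. For $\Phi\in P\Pi Y$,
$$\sup\Phi=i\bullet\Phi_\pi=i^*\,\hat S\Phi\,e=\overline{i\Phi}.$$
Taking $\Phi=\delta_\phi\vee\delta_\psi$ shows that the module join of $\phi$ and $\psi$ is $\overline{\phi\vee\psi}$, where $\vee$ is the pointwise join. By (E3), $\bar a\ge m\,e\,a=a$ for every $a$. Hence
$$\phi\sqsubseteq\psi\iff\overline{\phi\vee\psi}=\psi\iff\phi\le\psi .$$
If $\hat S$ is monotone, then $a\le b$ implies $a^*\phi\le b^*\phi$. So $(\Pi,\pi)$ is power-enriched.

This proves the theorem, apart from the comparison of formulas with [7], which follows. ∎

## 4. Agreement with the original constructions

Let $\hat S$ be an associative lax extension. In [7], a relation $a:X\rightsquigarrow SY$ is called unitary if $ha=a$ and $m\,\hat Sa\,e=a$, and Kleisli convolution is $m\,\hat Sb\,a$. When $ha=a$, strictness gives
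$$a^*=hm\,\hat Sa=m\,\hat Sh\,\hat Sa=m\,\hat Sa .$$
Both notions of unitarity imply $ha=a$, so they coincide. The identities $he$ and the compositions also coincide. Thus $\Pi$ is the discrete presheaf monad of [7, §2.6].

Our formulas for $\pi$ and $y$ are those of [7, Propositions 3.7.1 and 4.2.3]. By Proposition 3 and (4),
$$(F\alpha)(\phi)=y\alpha\bullet\phi_\pi=h\,m\,T\alpha\,\hat T\phi\,e,$$
which is the formula of [7, Proposition 4.2.2]. Proposition 3 with $\alpha=1$ shows that the counit is the restriction of $m\,\tau_{TY}$, again as in [7].

## 5. Why the printed statement needs correcting

This section is not used in the proof.

**Proposition 5.**

1. *For $V=2$, there is a power-enriched monad whose Kleisli extension is not associative.*
2. *For a six-element commutative quantale $V$, there is an associative lax extension $(S,\hat S)$ such that $GF(S,\hat S)$ is not associative.*

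*Proof.* For a $V$-module $L$, let $T$ be the monad whose algebras are the modules under $L$, with its evident morphism from $P$. Explicitly,
$$TX=L\times PX,\qquad e(x)=(\bot,\delta_x),\qquad \tau(\phi)=(\bot,\phi),$$
$$g^\dagger(l,\phi)=(l,\bot)\vee\bigvee_x g(x)\,\phi(x).$$
The module structure induced by $\tau$ is componentwise. The formula for $g^\dagger$ shows that $(T,\tau)$ is power-enriched and that $r_\tau^\dagger(l,\phi)=(l,r\phi)$.

We have $T\emptyset=L$, $TT\emptyset=L\times PL$ and $m(w,\phi)=w\vee\sup\phi$. Strictness for $r=1_\emptyset$ would say $hm=m\,\check Th$. Evaluate both sides at $\xi=(q,\delta_p)\in TT\emptyset$ and $x\in L$. Since $\check Th(\xi)={\downarrow}(q,{\downarrow}p)$, and $[\phi,{\downarrow}p]=[\sup\phi,p]$ by (2), we get
$$(hm)(\xi)(x)=[x,p\vee q],\qquad (m\,\check Th)(\xi)(x)=\bigvee_{w\vee\sup\phi=x}\big([w,q]\wedge[\sup\phi,p]\big).$$
If $x$ is an atom, then each term of the last join has $w=x$ or $\sup\phi=x$. So strictness forces
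$$[x,p\vee q]\le[x,p]\vee[x,q]\quad\text{for every atom }x. \tag{7}$$

Let $M_3=\{\bot,p,q,x,t\}$ be the diamond lattice, with atoms $p,q,x$ and top $t$.

*Part 1.* Take $V=2$ and $L=M_3$. The atom $x$ lies below $p\vee q$, but below neither $p$ nor $q$. So (7) fails.

*Part 2.* Let $V$ be $M_3$ with a new top element $k$. Let $k$ be the unit, and let all products of elements of $M_3$ be $\bot$. This is the quantale of ideals of $\mathbb F_2[u,v]/(u,v)^2$. For $L=V$ we have $[x,p\vee q]=k$ and $[x,p]=[x,q]=t$, so (7) fails.

Now take the monad $SX=X+1$, with the block-diagonal extension $\hat Sr=r+1$. This is a monotone functor extending $S$, and $e$ and $m$ are natural for all relations. It is therefore an associative lax extension. Here $h=1$ and $\bar a=m\,e\,a=a$, so $\Pi X=P(X+1)\cong V\times PX$. The formulas of Step 2 become those displayed above for $T$ with $L=V$. Hence $GF(S,\hat S)$ is not strict. ∎

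Part 1 contradicts the associativity claim of [7, Theorem 3.6.2]. The proof there deduces that the map $\mathrm{conv}$ preserves composition because its inverse does. This assumes that a convolution of unitary relations is unitary. In our example, the convolution $c=m\,\check Th\,h=m\,\check Th$ of two unitary relations satisfies $hc=hm\ne c$. The factor $h$ in (E2) and in the definition of $a^*$ repairs this step.

Part 2 shows that no restriction of the domain of $G$ makes these functors an adjunction on all of $V\text{-}\mathsf{LaxExt}$ for every $V$.

Finally, the power-enriched case is a proper special case of the theorem. A standard example for $V=2$ is the monad $TX=2^{2^X}$ of complete atomic Boolean algebras, with $\tau$ given by joins of generators. It is not power-enriched, because complementation is not monotone. Its Kleisli extension is therefore not monotone, but parts 1 and 2 of the theorem still apply to it.
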